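\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm R}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal A}
\newcommand{\rr}{\mathbf r}
\newcommand{\hd}{\hat\delta}

\title{Strong uniqueness of cylindrical tangent flows in Ricci flow\\ via splitting functions}
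\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fang and Li that, at a cylindrical singularity of a closed Ricci flow, the modified flow converges to $\R^k\times S^{n-k}$ in one fixed embedding, with the rate $s^{-1+\ep}$. The proof needs no gauge fixing and no Lojasiewicz inequality. It rests on a divergence identity, applied to solutions of the heat equation that approximate the Euclidean coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

A Ricci flow $\partial_tg=-2\Ric$ on a closed manifold may become singular in finite time. Its blow-up limits at a singular point, the \textbf{tangent flows}, are Ricci shrinkers, possibly with singularities \cite{Bam20b}. Compactness produces them only along subsequences and only up to diffeomorphisms. One therefore asks whether the limit is unique and, more strongly, whether the flow converges to it in fixed coordinates.

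For smooth compact tangent flows, uniqueness is due to Sun--Wang \cite{SW15} and Chan--Ma--Zhang \cite{CMZ24}. For round cylinders, it follows from the rigidity theorems of Li--Wang \cite{LW24}, Colding--Minicozzi \cite{CM25} and Li--Zhang \cite{LZ23}. Convergence in fixed coordinates, called \textbf{strong uniqueness}, was proved for round cylinders by Fang--Li \cite{FL25b}. In this paper, we give a simpler proof of their theorem.

Let $(M^n,g(t))_{t\in[-T,0)}$ be a closed Ricci flow with first singular time $0$ and with entropy bounded below by $-Y$. Let $z$ be a point in the time-zero slice of its completion \cite{FL25a}, and write the conjugate heat kernel measure at $z$ as $\dd\nu_{z;t}=(4\pi|t|)^{-n/2}e^{-f_z}\dd V_{g(t)}$. If $\phi_t$ is the flow of $-\na f_z$ with $\phi_{-T}=\mathrm{id}$, the \textbf{modified Ricci flow} is
\[
g^z(s):=e^s\phi_{-e^{-s}}^*g(-e^{-s}),\qquad f^z(s):=\phi_{-e^{-s}}^*f_z(-e^{-s}).
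\]
It satisfies
\begin{equation}\label{eq:modified}
\partial_sg^z=2\Phi,\qquad \partial_sf^z=\Tr\Phi,\qquad\text{where}\quad \Phi:=\frac g2-\Ric-\na^2f.
\end{equation}
Fix $1\le k\le n-2$ and set $m=n-k$. The model is
\[
(\bar M,\bar g,\bar f)=\Big(\R^k\times S^m,\ g_E+g_S,\ \frac{|x|^2}4+\frac m2+\Theta_m\Big),\qquad \Ric(g_S)=\frac{g_S}2,
\]
where $\Theta_m$ makes $\dd\bar\nu=(4\pi)^{-n/2}e^{-\bar f}\dd V_{\bar g}$ a probability measure. We write $[h]_l=\sum_{i\le l}|\na^ih|$.

\begin{thm}[Strong uniqueness]\label{thm:main}
Suppose that every tangent flow at $z$ is the shrinking cylinder $\R^k\times S^m$. Then there is an open embedding $\psi:\bar M\to M$ with the following property. For any $\ep\in(0,1)$ and $l\in\mathbb N$, there exists $\bar s$ such that for all $s\ge\bar s$,
\[
[\psi^*g^z(s)-\bar g]_l+[\psi^*f^z(s)-\bar f]_l\le e^{\bar f/2}s^{-1+\ep}\qquad\text{on}\quad\{\bar f\le(2-\ep)\log s\},
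\]
where the norms are taken with respect to $\bar g$.
\end{thm}

Taking $l=[\ep^{-1}]$ and letting $\psi_j$ be the restriction of $\psi$ to $\{\bar f\le(2-\ep)\log j\}$, we obtain \cite[Theorem 1.2]{FL25b}, with the same hypothesis and with $C(n,Y,\ep)=1$. As there, $\bar s$ depends on the flow. By \cite[Theorem 6.2]{LZ23}, the hypothesis holds as soon as one tangent flow is the cylinder; our proof does not use this. The case $k=0$ follows from the same proof, with the splitting functions omitted.

The proof in \cite{FL25b} goes through a Lojasiewicz inequality. It combines a third-order expansion of the $\mathcal W$-functional, the rigidity inequalities of \cite{CM25}, and a comparison of four radius functions. The theorem was extended to other Einstein factors in \cite{FL26a}, and to all of them by Li \cite{Li26}, using an analytic reduction in a weighted divergence-free gauge. Bamler--Lai \cite{BL26} obtained smooth convergence to cylindrical tangent flows from their PDE--ODI principle, in a harmonic map heat flow gauge selected by a degree argument. Each of these arguments constructs special coordinates on large regions and expands the equation to at least second order.

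We do neither. All quantities below are intrinsic and satisfy linear equations, and $\psi$ appears only in the last step. We do not reprove the Lojasiewicz inequality of \cite{FL25b}, nor the extensions there to quotient cylinders and ancient flows.

\subsection*{Outline of the Proof of Theorem \ref{thm:main}}

\textbf{(A)} \emph{Splitting functions.} We find $k$ solutions $u_a$ of the heat equation that resemble the coordinates $x_a$ at all small scales. The deviation from the cylinder is measured by a number $\delta$, where roughly $\delta^2=\|\na^2u\|^2+\|\Phi\|+s^{-2}$.

\textbf{(B)} \emph{Curvature bounds on large balls.} Where $\na^2u$ is small, the flows of the $\na u_a$ carry the cylindrical geometry outward. Together with pseudolocality, this bounds the curvature on balls much larger than $\sqrt{\log(1/\delta)}$. What lies outside is negligible.

\textbf{(C)} \emph{The quadratic obstruction.} The tensors $\na^2u_a/\delta$ and $\Phi/\delta^2$ subconverge to $\ell_ag_S$ and $qg_S$, with $\ell_a$ linear and $q$ quadratic in $x$. On a closed weighted manifold, every function $u$ satisfies
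\begin{equation}\label{eq:introid}
2\int\la\na^2u,\na_{\na u}\Ric\ra\,e^{-f}\dd V=\int(\na^2\Tr\Phi-\Delta_L\Phi)(\na u,\na u)\,e^{-f}\dd V.
\end{equation}
In the limit, this says that $-\frac m2\na^2q$ is the Gram matrix of the tensors $\ell_ag_S$.

\textbf{(D)} \emph{Finite length.} Consequently, an average $\FF$ of the sum of the $k$ smallest Ricci eigenvalues increases at a rate comparable to $\delta^2$, up to $O(s^{-2})$, while $|\FF|\le C\delta$. This gives $\int_s^\infty\|\Phi\|\le C/s$, and we integrate \eqref{eq:modified}.

\medskip
Several ideas come from earlier work. Splitting by solutions of the heat equation is from \cite{Bam20b}, and their renormalization in (A) is modeled on the transformation theorem of \cite{CJN21}. The alternation of improvement and extension in (B) goes back to \cite{CIM15}; we run it forward in time as in \cite{BL25,BL26,Li26}, and we spread the geometry by almost parallel fields as in \cite{CM25}. The quadratic obstruction was found in \cite{CM25}, and a sign-definite form of it appears in \cite{FL26b}. Our shortcut \eqref{eq:introid} is a relative of the identity $\int|\na\Ric|^2e^{-f}=\int|\Div\,\Rm|^2e^{-f}$ on shrinkers \cite{Cao07,MS13}. From \cite{FL25b} we take three devices: the integration by parts in Lemma \ref{lem:tail}, the comparison of $f$ with a solution of the heat equation in Claim \ref{cl:norm}, and the use of $e^{-f/2}$ in Section \ref{sec:final}. All the estimates involved are proved here.

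\subsection*{Organization of the Paper}

\begin{itemize}[itemsep=0pt]
\item Section \ref{sec:prelim} lists the quoted results, describes the linear theory on the cylinder, and proves \eqref{eq:introid}.
\item Sections \ref{sec:split} and \ref{sec:radius} carry out (A) and (B).
\item Section \ref{sec:blowup} contains (C) and the resulting decay estimate.
\item Section \ref{sec:final} completes the proof of Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection*{The rescaled flow}

Set $g_s=e^sg(-e^{-s})$, $f_s=f_z(-e^{-s})$ and $\nu_s=\nu_{z;-e^{-s}}$. Then $\partial_sg_s=g_s-2\Ric$, and $(g_s,f_s)$ differs from $(g^z(s),f^z(s))$ by a diffeomorphism. We work with $(g_s,f_s)$ unless stated otherwise, often omit the subscript, and always take $s$ large. Constants $C,c>0$ may depend on the flow and on $z$, but not on time. The scalar curvature satisfies $\scal\ge-C$.

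Let $p_s$ be a minimum point of $f_s$, let $d=d_s=\dist_{g_s}(p_s,\cdot)$, and let $\|\cdot\|=\|\cdot\|_s$ be the norm of $L^2(\nu_s)$. We write $\Delta_f=\Delta-\na_{\na f}$ and $\Div_f=\Div-\iota_{\na f}$, contracting the first index. For a symmetric $2$-tensor $h$, put $\Rm(h)_{ab}=R_{acbd}h_{cd}$ and $\Delta_Lh=\Delta h+2\Rm(h)-\Ric\circ h-h\circ\Ric$. Finally, let $\square=\na_s-\Delta$, where $\na_s$ is the time derivative in Uhlenbeck's evolving orthonormal frames.

For any function $v$, we have $\frac{\dd}{\dd s}\int v\,\dd\nu=\int\square v\,\dd\nu$ and the standard formulas
\begin{equation}\label{eq:commute}
\square\na v=\na\Big(\square v-\frac v2\Big),\quad(\square-2\Rm)\na^2v=\na^2(\square v-v),\quad(\square-2\Rm)\Big(\frac g2-\Ric\Big)=0.
\end{equation}
With $w:=2\Delta f-|\na f|^2+\scal+f-n$, the conjugate heat equation and the Bianchi identity give
\begin{equation}\label{eq:f}
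\square f=f-\frac n2-w,\qquad 2\partial_sf=|\na f|^2-\scal+f-w,\qquad\na w=-2\,\Div_f\Phi.
\end{equation}
Hence
\begin{equation}\label{eq:Phi}
(\square-2\Rm)\Phi=\na^2w=-2\na\Div_f\Phi.
\end{equation}

Convergence to a tangent flow is smooth on the regular part, together with the conjugate heat kernel \cite[Theorem 1.5]{FL25a}. Thus the hypothesis of Theorem \ref{thm:main} gives the following, which is the only form in which we use it.

\begin{itemize}
\item[\textbf{(H)}] Every sequence $s_i\to\infty$ has a subsequence along which $(M,g_{s_i+s},f_{s_i+s},p_{s_i})_{s\in\R}$ converges in the smooth pointed Cheeger--Gromov sense to the rescaled cylindrical flow with its potential, based at a minimum point.
\end{itemize}
The limit flow is $e^s\dd y^2+g_S$. We always use the coordinate $x=e^{s/2}y$ on it. Then each time slice is $(\bar M,\bar g,\bar f)$, and $\square$ becomes $\partial_s-\Delta_{\bar f}$.

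\subsection*{Known results for Ricci flows}

The next four results are known for kernels based at regular points. They hold for $\nu_z$, which is a locally smooth limit of such kernels on $M\times[-T,0)$.

\begin{prop}\label{prop:known}\
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item \textnormal{\cite[Section 9]{Per02}} We have $w\le0$, and $\frac{\dd}{\dd s}\int vw\,\dd\nu=\int(w\,\square v+2v|\Phi|^2)\,\dd\nu$ for smooth $v$. In particular, $\int^\infty\|\Phi\|^2\dd s<\infty$.
\item \textnormal{\cite{HN14}} If $\|v\|=1$, then $\int v^2\log v^2\,\dd\nu\le4\|\na v\|^2$. For measurable sets, $\nu(A)\nu(B)\le e^{-\dist(A,B)^2/8}$.
\item \textnormal{\cite[Theorem 7.2]{Bam20a}} There are points $o_s$ with $f_s\ge\frac19\dist_{g_s}(o_s,\cdot)^2-C$.
\item \textnormal{\cite[Theorem 12.1]{Bam20a}} If $v\ge0$ and $\square v\le0$, then $\|v\|_{L^p(\nu_{s'})}\le\|v\|_s$ for $2\le p\le1+e^{s'-s}$.
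\end{enumerate}
\end{prop}

By (H), $f_s(p_s)\le C$ and $\nu_s(\{d\le1\})\ge c$. So (ii) and (iii) yield
\begin{equation}\label{eq:gauss}
f\ge\frac{d^2}{10}-C,\qquad\int e^{d^2/10}\,\dd\nu\le C.
\end{equation}
For $\|v\|=1$, Jensen's inequality gives $\int v^2G\,\dd\nu\le\int v^2\log v^2\,\dd\nu+\log\int e^G\dd\nu$. Taking $G=d^2/10$, we obtain for every tensor $h$
\begin{equation}\label{eq:weight}
\int d^2|h|^2\,\dd\nu\le C\big(\|h\|^2+\|\na h\|^2\big).
\end{equation}
Also, for fixed $\Lambda\in\R$ and large $s$, (H) and \eqref{eq:gauss} give
\begin{equation}\label{eq:center}
f_{s+\Lambda}(p_s)+d_{s+\Lambda}(p_s)\le C.
\end{equation}

By Perelman's noncollapsing theorem \cite{Per02} and Shi's estimates \cite{Shi89}, a curvature bound on a parabolic neighborhood gives bounded geometry in its interior. We use this, and the resulting interior estimates for linear parabolic systems, without comment. We need four more facts about the unrescaled flow.
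\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item \cite[Theorem 10.3]{Per02} There is $\ep_n>0$ such that, if $|\Rm|\le r^{-2}$ on $B_t(y,r)$ and this ball has at least $1-\ep_n$ times the Euclidean volume, then $|\Rm|(y,t')\le(\ep_nr)^{-2}$ for $t\le t'\le t+(\ep_nr)^2$.
\item \cite{CZ06} A complete Ricci flow with bounded curvature is determined by its initial metric.
\item \cite[Lemma 8.3]{Per02} If $\Ric\le Kr^{-2}$ on the $r$-balls about two points, then the time derivative of their distance is at least $-C(n,K)/r$.
\item \cite[Theorem 10]{EKNT08} If $0<v\le A$ solves the conjugate heat equation on a parabolic neighborhood with bounded geometry, then $|\na\log v|\le C(1+\log(A/v))$ in the interior.
\end{enumerate}

\subsection*{Linear operators on the cylinder}

Let $\LL=\Delta_{\bar f}+2\Rm$ on symmetric $2$-tensors. By separation of variables, $\LL$ and the operator $\Delta_{\bar f}$ on $1$-forms have discrete spectrum in $L^2(\bar\nu)$, with eigenbases of polynomial growth. On $1$-forms, $\Delta_{\bar f}\le0$, and its kernel consists of the parallel forms, spanned by the $\dd x_a$. Commuting derivatives gives $\Div_{\bar f}\LL=(\Delta_{\bar f}+\frac12)\Div_{\bar f}$.

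\begin{lem}\label{lem:kernel}
The kernel of $\LL-\frac12$ consists of the tensors $\ell g_S$ with $\ell$ linear in $x$. The space $\ker\LL\cap\ker\Div_{\bar f}$ consists of the tensors $qg_S$ with $q=\la Bx,x\ra-2\Tr B$ and $B$ symmetric.
\end{lem}

\begin{proof}
Split a tensor into its Euclidean part, its mixed part, a multiple $vg_S$, and its trace-free spherical part. Then $\LL$ acts on these parts as $\Delta_{\bar f}$, $\Delta_{\bar f}$, $\Delta_{\bar f}+1$ and $\Delta_{\bar f}-\frac1{m-1}$. On functions, the eigenvalues of $-\Delta_{\bar f}$ are $\frac a2+\frac{b(b+m-1)}{2(m-1)}$ with integers $a,b\ge0$. The first assertion follows.

Since $S^m$ has no nonzero parallel $1$-form, $\ker\LL$ is spanned by the $qg_S$, the constant Euclidean tensors $B'$, and, if $m=2$, the $vg_S$ with $v$ a first spherical harmonic. Their weighted divergences are $0$, $-B'x/2$ and $\dd v$. This proves the second assertion.
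\end{proof}

Fix $\eta\in(0,\frac14)$ so that every nonzero eigenvalue of the three operators $\Delta_{\bar f}$ (on $1$-forms), $\LL$ and $\LL-\frac12$ has absolute value greater than $2\eta$.

\begin{lem}\label{lem:liouville}
Let $P$ be one of these operators. If $\partial_sh=Ph$ in distributions on $\bar M\times\R$ and $\int_l^{l+1}\|h\|^2\dd s\le Ce^{4\eta|l|}$ for all $l\in\mathbb Z$, then $h$ is independent of $s$ and lies in $\ker P$.
\end{lem}

\begin{proof}
The pairing of $h$ with an eigentensor of eigenvalue $\mu$ is a multiple of $e^{\mu s}$. The growth bound forces it to vanish unless $\mu=0$.
\end{proof}

The linearization of the Ricci tensor is $\Ric'[h]=-\frac12\Delta_Lh-\frac12\na^2\Tr h+\mathrm{sym}\,\na\Div\,h$. On the cylinder, for $v=v(x)$,
\begin{equation}\label{eq:warp}
\Delta_L(vg_S)=(\Delta v)g_S,\qquad\Ric'[vg_S]=-\frac m2\na^2v-\frac12(\Delta v)g_S.
\end{equation}

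\subsection*{A divergence identity}

\begin{lem}\label{lem:identity}
Let $f,u$ be smooth functions on a Riemannian manifold. Set $H=\na^2u$ and $E_{abc}=\na_bR_{ac}+\na_cR_{ab}-\na_aR_{bc}$. Then
\begin{gather}
\Div_f\big(E(\cdot,\na u,\na u)\big)=2\la H,\na_{\na u}\Ric\ra+(\Delta_L\Phi-\na^2\Tr\Phi)(\na u,\na u),\label{eq:identity}\\
\na_{\na u}\Ric=2\Ric'[H]-\Ric\circ H-H\circ\Ric,\qquad\Ric(\na u)=\Div\,H-\na\Tr H.\label{eq:lie}
\end{gather}
\end{lem}

\begin{proof}
The Ricci and Bianchi identities give
\[
\na_aE_{abc}=(\na^2\scal-\Delta_L\Ric)_{bc},\qquad f_aE_{abc}=(\Delta_L\na^2f-\na^2\Delta f)_{bc}.
\]
Subtracting, and using $\Delta_Lg=0$, we get $\Div_fE=\Delta_L\Phi-\na^2\Tr\Phi$. Moreover,
\[
E_{abc}\na_a(u_bu_c)=2E_{abc}H_{ab}u_c=2H_{ab}u_c\na_cR_{ab},
\]
because $\na_bR_{ac}-\na_aR_{bc}$ is skew in $a,b$. This proves \eqref{eq:identity}. The first formula in \eqref{eq:lie} says that the Lie derivative of $\Ric$ along $\na u$ is $\Ric'[2H]$. The second is the traced Ricci identity.
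\end{proof}

\section{Splitting functions along the rescaled flow}\label{sec:split}

In this section, we study solutions of $\square u=u/2$, which is the heat equation in the rescaled variables. By \eqref{eq:commute}, they satisfy
\begin{equation}\label{eq:u}
\square\na u=0,\qquad\square|\na u|^2=-2|\na^2u|^2,\qquad\square|\na u|\le0,\qquad(\square-2\Rm)\na^2u=-\tfrac12\na^2u.
\end{equation}
In particular, $\|\na u\|_s$ is nonincreasing.

\begin{prop}\label{prop:split}
There are an integer $j_0\ge1$ and a $k$-dimensional space $\UU$ of solutions on $M\times[j_0,\infty)$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item For each integer $j\ge j_0$, the space $\UU$ has a basis $u^j_1,\dots,u^j_k$ whose gradients are orthonormal in $L^2(\nu_j)$.
\item Every sequence $j\to\infty$ has a subsequence along which $\na u_a^j(\cdot,j+s)\to\dd x_a$ locally smoothly on $\bar M\times\R$, after a rotation of $\R^k$.
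\item For each fixed $s$, the Gram matrix of the $\na u_a^j$ in $L^2(\nu_{j+s})$ tends to the identity. For $p<\infty$, $|s|\le5$ and large $j$, we have $\|\na u_a^j\|_{L^p(\nu_{j+s})}\le C_p$.
\end{enumerate}
\end{prop}

\begin{proof}
We first record a compactness property. Let $u_i$ be solutions on $[s_i,\infty)$ with $s_i\to\infty$ and $\|\na u_i\|_{s_i}\le C$. By (H) and interior estimates, $\na u_i(\cdot,s_i+s)$ subconverges locally smoothly for $s>0$ to a solution of $\partial_s\alpha=\Delta_{\bar f}\alpha$. For each $s>0$, Proposition \ref{prop:known}(iv) bounds $\na u_i$ in some $L^p$ with $p>2$. Hence the $L^2$ norms and inner products converge as well.

We claim that for all large $j$ and every solution on $[j,\infty)$,
\begin{equation}\label{eq:three}
\|\na u\|_{j+1}\ge e^{-\eta}\|\na u\|_j\quad\Longrightarrow\quad\|\na u\|_{j+2}\ge e^{-\eta}\|\na u\|_{j+1}.
\end{equation}
Otherwise, normalize a sequence of counterexamples by $\|\na u\|_{j+1}=1$ and pass to a limit $\alpha$. Expanding in eigenforms, $I(s):=\|\alpha\|_s^2=\sum_\mu c_\mu^2e^{-2\mu s}$ satisfies $I(0+)\le e^{2\eta}$, $I(1)=1$ and $I(2)\le e^{-2\eta}$. Thus
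\[
0\ge e^{-2\eta}I(0+)+e^{2\eta}I(2)-2I(1)=\sum_\mu c_\mu^2e^{-2\mu}\big(e^{\mu-\eta}-e^{\eta-\mu}\big)^2.
\]
Since $\eta$ is not an eigenvalue of $-\Delta_{\bar f}$, we get $\alpha=0$, a contradiction.

Next, take a sequence $j\to\infty$ as in (H). Cut off the functions $x_a$ at a slowly growing radius, keeping their gradients bounded, and transplant them to $M$ as initial data at time $j$. The gradients of the resulting solutions remain bounded by \eqref{eq:u}. Their limits are bounded solutions with initial values $\dd x_a$, and so equal $\dd x_a$. Hence, for some large $j=j_0$, these solutions span a $k$-dimensional space $\UU$ in which every $u\ne0$ satisfies $\|\na u\|_{j_0+1}\ge e^{-\eta}\|\na u\|_{j_0}>0$. By \eqref{eq:three}, the same holds at every integer $j\ge j_0$. This proves (i), and shows that
\[
\|\na u_a^j\|_{j+s}\le e^{\eta(|s|+1)}\qquad\text{for }j+s\ge j_0.
\]
The limits of the $\na u_a^j$ are therefore defined for all $s\in\R$, and they are parallel by Lemma \ref{lem:liouville}. Now (ii) and (iii) follow from the convergence of the inner products and Proposition \ref{prop:known}(iv).
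\end{proof}

\begin{defn}[Defect]
For integers $j\ge j_0$, we set
\[
\delta_j^2:=\sum_{a=1}^k\int_j^{j+1}\|\na^2u_a^j\|^2\dd s+\Big(\int_j^{j+1}\|\Phi\|^2\dd s\Big)^{1/2}+j^{-2},\qquad\hd_j:=\max_{i\ge j_0}e^{-\eta|i-j|}\delta_i.
\]
\end{defn}

The first term equals $\frac12\sum_a(\|\na u_a^j\|_j^2-\|\na u_a^j\|_{j+1}^2)$. So $\delta_j\to0$ by Propositions \ref{prop:split}(iii) and \ref{prop:known}(i). Hence the maximum is attained, $\hd_j\to0$, and $\hd_{j\pm1}\le e^\eta\hd_j$. For large $j$, we put
\[
\rho_j:=\sqrt{\log(1/\hd_j)},\qquad\rho(s):=\rho_{\lfloor s\rfloor},
\]
so that $\rho_j\to\infty$ and $\rho_{j+1}/\rho_j\to1$. For fixed $l\in\mathbb Z$, the bases $u^j$ and $u^{j+l}$ differ by an almost orthogonal matrix. Therefore
\begin{equation}\label{eq:growth}
\sum_a\int_{j+l}^{j+l+1}\|\na^2u_a^j\|^2\dd s\le(1+o(1))e^{2\eta|l|}\hd_j^2,\qquad\int_{j+l}^{j+l+1}\|\Phi\|^2\dd s\le e^{4\eta|l|}\hd_j^4.
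\end{equation}

\section{The regular radius}\label{sec:radius}

\begin{defn}[Regular radius]
Let $K=2|\Rm_{\bar g}|$. We define $\rr(s)$ as the supremum of all $D$ such that $|\Rm|\le K$ on $B_s(p_s,D)\times[s-1,s+1]$.
\end{defn}

By (H), $\rr(s)\to\infty$. Our aim is to show that it grows faster than $\rho(s)$.

\begin{lem}\label{lem:local}
Suppose that $d:=d_s(y)\le\rr(s)-2$.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item At $(y,s)$, the spacetime derivatives of $f$ of order at most $l$ are bounded by $C_l(1+d)^{C_l}$.
\item Let $h=\na u$ or $h=\na^2u$, where $u\in\UU$. For $p\ge2$, and with $C_0$ independent of $l$ and $p$,
\[
|\na^lh|(y,s)\le C_{l,p}\,e^{C_0d^2/p}\Big(\int_{s-1}^s\int_M|h|^p\,\dd\nu\,\dd s'\Big)^{1/p}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The geometry is bounded on $Q=B_s(y,1)\times[s-\frac12,s+\frac12]$. Given $(y',s')\in Q$, parametrize a minimizing $g_s$-geodesic $\gamma$ from $y'$ to $p_s$ by the time interval $[s',s+1]$. By \eqref{eq:f} and $w\le0$, the derivative of $f$ along this spacetime curve is at least
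\[
\tfrac12\big(f-\scal-|\gamma'|^2\big)\ge-C(1+d^2).
\]
With \eqref{eq:center}, this gives $f\le C(1+d^2)$ on $Q$. So (ii) follows from \eqref{eq:u} and interior estimates.

Since $f\ge-C$, fact (d) gives $|\na f|\le C(1+d^2)$ on a smaller neighborhood. The form $\na f$ solves a linear backward parabolic system with drift $2\na f$ and otherwise bounded coefficients and source. Interior estimates at the scale $(1+d^2)^{-1}$, applied repeatedly, prove (i).
\end{proof}

\subsection*{Growth of the regular radius}

\begin{thm}\label{thm:radius}
We have $\rr(s)/\rho(s)\to\infty$ as $s\to\infty$.
\end{thm}

\begin{proof}
Write $u_a=u_a^{\lfloor s\rfloor}$. By \eqref{eq:growth} and Lemma \ref{lem:local}(ii) with $p=2$, there is $c_0>0$ such that, for $D:=\frac12\min\{\rr(s),c_0\rho(s)\}$,
\begin{equation}\label{eq:hess}
|\na^2u_a|\le C\hd_{\lfloor s\rfloor}^{1/2}=o(D^{-1})\qquad\text{on}\quad B_s(p_s,D).
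\end{equation}
Let $\Omega_s$ be the closed ball $\{d_s\le D/10\}$.

\begin{claim}\label{cl:spread}
If $s\to\infty$ along a sequence and $y_s\in\Omega_s$, then $(M,g_s,y_s)$ subconverges smoothly to the cylinder.
\end{claim}

We work at the fixed time $s$, and subtract constants so that $u(p_s)=0$. By Proposition \ref{prop:split}(ii) and \eqref{eq:hess}, the matrix $G_{ab}=\la\na u_a,\na u_b\ra$ tends to the identity uniformly on $B_s(p_s,D)$. The fields $X_a=\sum_bG^{ab}\na u_b$ satisfy $X_au_b=\delta_{ab}$ and $|\na X_a|=o(D^{-1})$.

For $y\in\Omega_s$, let $F_y$ be the time-one flow of $-\sum_au_a(y)X_a$. Since $|u(y)|\le(1+o(1))D/10$, this flow keeps $B_s(y,D/10)$ inside $B_s(p_s,D)$, and it changes the metric there by a factor $1+o(1)$. The map $y\mapsto F_y(y)$ is continuous on the connected set $\Omega_s$, fixes $p_s$, and takes values in $\{u=0\}$. Because $u\to x$ locally, the component of $\{u=0\}$ through $p_s$ has bounded diameter. Thus $F_{y_s}$ maps large balls about $y_s$ almost isometrically onto regions at bounded distance from $p_s$. By (H), the Gromov--Hausdorff limit at $y_s$ is the cylinder. The convergence is smooth since the geometry is bounded. This proves Claim \ref{cl:spread}.

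By fact (a), the curvature on each fixed ball about $y_s$ stays bounded by $C(n)$ for a further time $\theta(n)>0$. The limit flow is complete and has bounded curvature, so it is the cylindrical flow by fact (b). At time $\theta$, the rescaled limit is again $(\bar M,\bar g)$, and we may repeat the argument. Consequently, for any fixed $\Lambda\ge1$ and all large $s$,
\begin{equation}\label{eq:forward}
|\Rm|\le K\quad\text{on }B_{s'}(y,1),\qquad\text{for all }y\in\Omega_s\text{ and }s'\in[s,s+\Lambda+1].
\end{equation}
For $y\in\partial\Omega_s$, fact (c) now gives $\partial_{s'}\dist_{s'}(p_s,y)\ge\frac12\dist_{s'}(p_s,y)-C$. Hence $\dist_{s+\Lambda}(p_s,y)\ge e^{\Lambda/2}(D/10-2C)$. By \eqref{eq:center}, the ball $B_{s+\Lambda}(p_{s+\Lambda},e^{\Lambda/2}D/20)$ contains $p_s$ and misses $\partial\Omega_s$, so it lies in $\Omega_s$. By \eqref{eq:forward}, we conclude that for all large $s$,
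\[
\frac{\rr(s+\Lambda)}{\rho(s+\Lambda)}\ge\frac{e^{\Lambda/2}}{50}\min\Big\{\frac{\rr(s)}{\rho(s)},c_0\Big\}.
\]
For $\Lambda=10$ the factor exceeds $2$, and iteration shows that $\rr/\rho\ge c_0$ eventually. Since $\Lambda$ is arbitrary, the theorem follows.
\end{proof}

\subsection*{Integral estimates}

Fix $A\ge1$ and let $j$ be large. By Theorem \ref{thm:radius} and \eqref{eq:center}, the metrics $g_s$ with $|s-j|\le4$ are uniformly equivalent and have bounded geometry on each of the sets $\{d_s\le A\rho_j\}$. The functions $1+d_s$ are comparable there, with constants independent of $A$. Smoothing a function of $d_j$, we obtain a time-independent function $\chi:M\to[0,1]$ such that, for $|s-j|\le4$,
\[
\chi=1\ \text{ on }\{d_s\le A\rho_j\},\qquad\mathrm{supp}\,\chi\subset\{d_s\le CA\rho_j\},\qquad|\na\chi|+|\na^2\chi|\le C.
\]
We call $\chi$ an \textbf{$A$-cutoff}.

\begin{lem}\label{lem:energy}
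Let $(\square-2\Rm)h=-\lambda h$ on $M\times[j-3,j+3]$, with $\lambda\in\{0,\frac12\}$. For fixed $A$ and $l$, large $j$, and $s\in[j-2,j+3]$,
\[
\int_{\{d\le A\rho_j\}}(1+d^2)|\na^lh|^2\,\dd\nu_s\le C_l\int_{j-3}^{j+3}\|h\|^2\dd s'.
\]
\end{lem}

\begin{proof}
Where the geometry is bounded, $\square|\na^ih|^2\le-2|\na^{i+1}h|^2+C[h]_i^2$. If $\xi$ is the product of a cutoff $\chi$ and a cutoff in time, then
\[
\frac{\dd}{\dd s}\int\xi^2|\na^ih|^2\dd\nu=\int\square\big(\xi^2|\na^ih|^2\big)\dd\nu\le-\int\xi^2|\na^{i+1}h|^2\dd\nu+C\int_{\mathrm{supp}\,\xi}[h]_i^2\,\dd\nu.
\]
Induction on $i$, with nested cutoffs, proves the estimate for all $l$ without the factor $1+d^2$. To insert this factor, apply \eqref{eq:weight} to $\chi\na^lh$.
\end{proof}

\begin{lem}\label{lem:tail}
There is $A_0\ge20$ such that for large $j$ and $u=u_a^j$,
\[
\int_{j-3}^{j+3}\int_{\{d\ge A_0\rho_j\}}\big(|\na^2u|^2+|\Phi|^2\big)\,\dd\nu\,\dd s\le C\hd_j^{20}.
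\]
\end{lem}

\begin{proof}
Since $w\le0$ and $\scal,f\ge-C$, every Lipschitz function $v$ satisfies
\[
\int v^2|w|\,\dd\nu=\int\Big(4v\la\na v,\na f\ra-v^2\big(|\na f|^2+\scal+f-n\big)\Big)\dd\nu\le C\int(v^2+|\na v|^2)\,\dd\nu.
\]
Take $v$ to be a function of $d$ that vanishes for $d\le20\rho_j-1$ and equals $1$ for $d\ge20\rho_j$. Using \eqref{eq:gauss} and the $L^4$ bound on $\na u$, we get for $|s-j|\le4$
\begin{equation}\label{eq:tail}
\int_{\{d\ge20\rho_j\}}\big(|w|+|\na u|^2\big)\,\dd\nu_s\le Ce^{-(20\rho_j)^2/20}=C\hd_j^{20}.
\end{equation}
Let $\xi=\zeta(s)(1-\chi)$, where $\chi$ is a $20$-cutoff and $\zeta\in C_c^\infty(j-4,j+4)$ equals $1$ on $[j-3,j+3]$. By \eqref{eq:u} and Proposition \ref{prop:known}(i),
\[
\frac{\dd}{\dd s}\int\xi^2\big(|\na u|^2-w\big)\dd\nu\le-\int\xi^2\big(|\na^2u|^2+2|\Phi|^2\big)\dd\nu+C\int_{\{d\ge20\rho_j\}}\big(|w|+|\na u|^2\big)\dd\nu.
\]
Integrate in $s$ and use \eqref{eq:tail}. Since $\chi=0$ on $\{d\ge A_0\rho_j\}$ for a suitable $A_0$, the lemma follows.
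\end{proof}

\section{Decay of the defect near cylinders}\label{sec:blowup}

Fix a smooth function $\beta\ge0$ with compact support and $\int\beta(\bar f)\,\dd\bar\nu=1$. By \eqref{eq:gauss}, the support of $\beta(f)$ lies in $\{d\le C\}$. On this set, (H) shows that $\Ric$ has $k$ eigenvalues near $0$ and $m$ eigenvalues near $\frac12$. The sum $\sigma$ of the first $k$ is therefore smooth there, and so is the corresponding spectral projection $\Pi$. We define
\[
\FF(s):=\int\beta(f)\,\sigma\,\dd\nu_s.
\]
By \eqref{eq:lie}, \eqref{eq:growth} and Lemma \ref{lem:local}(ii), we have $|\Ric(\na u_a^j)|\le C\hd_j$ on $\{d_j\le C\}$ at time $j$. The $\na u_a^j$ are almost orthonormal there, so the $k$ small eigenvalues are $O(\hd_j)$. Thus
\begin{equation}\label{eq:Abound}
|\FF(j)|\le C\hd_j.
\end{equation}
As $\FF$ is invariant under diffeomorphisms, we may differentiate it along \eqref{eq:modified}, which preserves the measure. This gives
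\begin{equation}\label{eq:Aprime}
\FF'(s)=\int\Big(\beta'(f)\,\sigma\,\Tr\Phi+2\beta(f)\,\Tr\big(\Pi\circ(\Ric'[\Phi]-\Phi\circ\Ric)\big)\Big)\,\dd\nu_s.
\end{equation}

\subsection*{Blow-up analysis}

\begin{prop}\label{prop:blowup}
Every sequence $j\to\infty$ has a subsequence for which there are $\tau,\theta,\kappa\ge0$ with $\theta\le C_1\tau$, where $C_1=C_1(n)$, and
\[
\frac{j^{-2}}{\hd_j^2}\to\kappa,\qquad\frac{\delta_{j+l}^2}{\hd_j^2}\to\tau+\theta+\kappa\quad(l=-1,0,1),\qquad\frac{\FF(j+1)-\FF(j)}{\hd_j^2}\to2\tau.
\]
\end{prop}

\begin{proof}
Shift time so that $j$ becomes $0$. Write $\hd=\hd_j$, $u_a=u_a^j$ and $H_a=\na^2u_a$, and let $\chi$ be an $A_0$-cutoff. Pass to a subsequence along which (H) and Proposition \ref{prop:split}(ii) hold and $(j\hd)^{-2}\le1$ has a limit $\kappa$. By \eqref{eq:growth} and interior estimates, we may also assume that on $\bar M\times\R$,
\[
H_a/\hd\to\bar H_a\quad\text{locally smoothly},\qquad\Phi/\hd^2\rightharpoonup\Psi\quad\text{weakly in }L^2_{\mathrm{loc}}.
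\]
The limits satisfy the growth bound in Lemma \ref{lem:liouville}.

\begin{claim}\label{cl:limit}
We have $\bar H_a=\ell_ag_S$ and $\Psi=qg_S$, with $\ell_a$ and $q$ as in Lemma \ref{lem:kernel} and independent of $s$.
\end{claim}

By \eqref{eq:u}, $\partial_s\bar H_a=(\LL-\frac12)\bar H_a$, so Lemmas \ref{lem:liouville} and \ref{lem:kernel} apply. Next, set $W=\Div_{\bar f}\Psi$. Equation \eqref{eq:Phi} is linear in $\Phi$, so in distributions $\partial_s\Psi=\LL\Psi-2\na W$. Taking the weighted divergence gives
\[
\partial_sW=(\Delta_{\bar f}+\tfrac12)W-2\Delta_{\bar f}W=(\tfrac12-\Delta_{\bar f})W.
\]
For an eigenform $\alpha$ of $\Delta_{\bar f}$, the pairing of $W$ with $\alpha$, namely $-\int\la\Psi,\na\alpha\ra\,\dd\bar\nu$, is thus a multiple of $e^{\mu s}$ with $\mu\ge\frac12>2\eta$. It must vanish. Hence $W=0$ and $\partial_s\Psi=\LL\Psi$, and the same two lemmas prove Claim \ref{cl:limit}.

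Set $\tau:=\sum_a\|\ell_ag_S\|^2$ and $\theta:=\|qg_S\|$.

\begin{claim}\label{cl:norm}
For $l=-1,0,1$, we have $\hd^{-2}\sum_a\int_l^{l+1}\|H_a\|^2\dd s\to\tau$ and $\hd^{-4}\int_l^{l+1}\|\Phi\|^2\dd s\to\theta^2$.
\end{claim}

The first limit follows from local convergence, since Lemmas \ref{lem:energy} and \ref{lem:tail} prevent any loss at infinity.

For the second, solve $\square\tilde f=\tilde f-\frac n2$ on $M\times[-3,3]$ with $\tilde f=f$ at time $-3$. Put
\[
X=\na(\tilde f-f),\qquad\tilde\Phi=\frac g2-\Ric-\na^2\tilde f=\Phi-\na X.
\]
By \eqref{eq:commute} and \eqref{eq:f}, $(\square-2\Rm)\tilde\Phi=0$ and $\square X=\frac12X-2\,\Div_f\Phi$. It follows that
\begin{equation}\label{eq:X}
\square|X|^2=|X|^2+2|\Phi|^2-2|\tilde\Phi|^2-4\,\Div_f(\Phi(X)).
\end{equation}
Integrating over $M$ and using Gronwall's inequality and \eqref{eq:growth}, we obtain
\begin{equation}\label{eq:Xbound}
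\int_{-3}^3\big(\|X\|^2+\|\na X\|^2+\|\tilde\Phi\|^2\big)\dd s\le C\hd^4.
\end{equation}
On compact sets, $X/\hd^2$ is bounded in $L^2_sH^1$, and its time derivative is bounded in $L^2_sH^{-1}$. By the Aubin--Lions lemma, it subconverges strongly in $L^2_{\mathrm{loc}}$. Since $W=0$, the limit is an $L^2$ solution of $\partial_s\alpha=(\Delta_{\bar f}+\frac12)\alpha$ with zero initial value, so it vanishes. By \eqref{eq:weight} and \eqref{eq:Xbound}, nothing is lost at infinity, and therefore
\[
\int_{-3}^3\|X\|^2\dd s=o(\hd^4).
\]
In particular, $\tilde\Phi/\hd^2\to\Psi$ in distributions, and hence locally smoothly for $s>-3$.

Now multiply \eqref{eq:X} by $\zeta\chi$, where $\zeta\in C_c^\infty(-2,3)$, and integrate. This gives
\[
\Big|\iint\zeta\chi\big(|\Phi|^2-|\tilde\Phi|^2\big)\,\dd\nu\,\dd s\Big|\le C_\zeta\int_{-3}^3\|X\|\big(\|X\|+\|\na X\|+\|\Phi\|\big)\dd s=o(\hd^4).
\]
Applying Lemma \ref{lem:energy} to $\tilde\Phi$ and Lemma \ref{lem:tail} to $\Phi$, we get $\hd^{-4}\int\zeta\|\Phi\|^2\dd s\to\theta^2\int\zeta\,\dd s$. As $\zeta$ is arbitrary, Claim \ref{cl:norm} is proved.

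\begin{claim}\label{cl:obstruction}
For every $e\in\R^k$, we have $-m\,\na^2q(e,e)=2\|\ell g_S\|^2$, where $\ell=\sum_ae_a\ell_a$.
\end{claim}

Apply \eqref{eq:identity} to $u=\sum_ae_au_a$, multiply by $\hd^{-2}\chi$, and integrate with respect to $\dd\nu\,\dd s$ over $M\times[0,1]$. We consider the three terms in turn.

After integration by parts, the divergence term is at most $C\hd^{-2}\iint|\na\chi||\na u|^2\dd\nu\,\dd s$. This tends to $0$ by \eqref{eq:tail}.

By \eqref{eq:lie} and \eqref{eq:warp}, $\hd^{-1}\na_{\na u}\Ric\to-\ell g_S$ locally smoothly. Moreover, $|\na_{\na u}\Ric|\le C[\na^2u]_2$ on the support of $\chi$. By Lemma \ref{lem:energy}, the second term tends to $-2\|\ell g_S\|^2$.

In the third term, move the derivatives off $\Phi$ to write it as $\iint\la\hd^{-2}\Phi,\Xi\ra\,\dd\nu\,\dd s$. The tensor $\Xi$ converges locally smoothly. It involves two derivatives of $f$, $\chi$ and $\na u\otimes\na u$. Hence Lemma \ref{lem:local} with large $p$ and Proposition \ref{prop:split}(iii) give $|\Xi|\le Ce^{d^2/50}$. By \eqref{eq:gauss} and \eqref{eq:growth}, we may pass to the limit. Undoing the integration by parts and using \eqref{eq:warp}, the limit is
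\[
\int_{\bar M}(\Delta_L\Psi-\na^2\Tr\Psi)(e,e)\,\dd\bar\nu=-m\,\na^2q(e,e).
\]
This proves Claim \ref{cl:obstruction}.

Thus $\na^2q$ is negative semidefinite and $-m\Delta q=2\tau$. Since $q$ is determined linearly by its Hessian, $\theta\le C_1\tau$. Claim \ref{cl:norm} and Proposition \ref{prop:split}(iii) give the limit of $\delta_{j+l}^2/\hd^2$.

Finally, the integrand of \eqref{eq:Aprime} is linear in $\Phi$, and its coefficients converge smoothly and are supported in a fixed ball. On the cylinder, $\sigma=0$ and $\Ric\circ\Pi=0$. So by \eqref{eq:warp},
\[
\hd^{-2}\big(\FF(j+1)-\FF(j)\big)\to2\int\beta(\bar f)\,\Tr\big(\Pi\circ\Ric'[qg_S]\big)\,\dd\bar\nu=-m\Delta q=2\tau.\qedhere
\]
\end{proof}

\subsection*{Summability of the defect}

\begin{thm}\label{thm:decay}
For all large $j$, we have $\hd_j=\delta_j$ and $\sum_{i\ge j}\delta_i^2\le C/j$.
\end{thm}

\begin{proof}
Suppose that for infinitely many $j$, the maximum defining $\hd_j$ is attained at some $i\ne j$. Then $i\to\infty$, because $\hd_j\ge1/j$. Maximality gives $\hd_i=\delta_i$, and also $\delta_{i'}\le e^{-\eta}\delta_i$ for the neighbor $i'=i\pm1$ on the side of $j$. But Proposition \ref{prop:blowup} gives $\delta_{i'}/\delta_i\to1$ along a subsequence, a contradiction. Hence $\hd_j=\delta_j$ for large $j$.

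In Proposition \ref{prop:blowup}, we therefore always have $1=\tau+\theta+\kappa\le(1+C_1)\tau+\kappa$. Arguing by contradiction, we deduce that for all large $j$,
\[
\delta_j^2\le(1+C_1)\big(\FF(j+1)-\FF(j)\big)+2j^{-2}.
\]
Sum this inequality. By \eqref{eq:Abound} and $\delta_j\ge1/j$,
\[
S_j:=\sum_{i\ge j}\delta_i^2\le C\delta_j+4/j\le C\delta_j.
\]
Thus $S_j-S_{j+1}=\delta_j^2\ge cS_jS_{j+1}$, that is, $S_{j+1}^{-1}-S_j^{-1}\ge c$. This gives $S_j\le C/j$.
\end{proof}

\section{Strong uniqueness for cylindrical tangent flows}\label{sec:final}

Write $\delta(s)=\delta_{\lfloor s\rfloor}$. By Theorem \ref{thm:decay} and dyadic summation,
\begin{equation}\label{eq:length}
\int_s^\infty t^\gamma\delta(t)^2\,\dd t\le C_\gamma s^{-1+\gamma}\qquad\text{for }\gamma\in(0,1).
\end{equation}

\begin{lem}\label{lem:pointwise}
For $\gamma\in(0,1)$, $l\in\mathbb N$ and large $s$, we have
\[
[\Phi]_l\le C_{l,\gamma}\,e^{f/2}s^\gamma\delta(s)^2\qquad\text{on}\quad\{f_s\le2\log s\}.
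\]
\end{lem}

\begin{proof}
Theorem \ref{thm:decay} gives $\rho(s)^2\ge\frac12\log s-C$. If $f_s(y)\le2\log s$, then $d_s(y)^2\le20\log s+C$ by \eqref{eq:gauss}. By Theorem \ref{thm:radius} and Lemma \ref{lem:local}(i), the geometry is bounded near $(y,s)$, and each spacetime derivative of $f$ and $\Phi$ is bounded there by a power of $\log s$.

Let $Q$ be a spacetime coordinate cube about $(y,s)$ with side $r=s^{-\gamma/(l+n)}$. Then $f$ oscillates by at most $1$ on $Q$, so the unweighted norm satisfies $\|\Phi\|_{L^2(Q)}\le Ce^{f_s(y)/2}\delta(s)^2$ by \eqref{eq:growth}. For $N>l$, Taylor's formula and the equivalence of norms on polynomials give
\[
[\Phi]_l(y,s)\le Cr^{-l-\frac{n+1}2}\|\Phi\|_{L^2(Q)}+Cr^{N-l}\sup_Q|\partial^N\Phi|.
\]
Choose $N$ with $r^{N-l}\le s^{-3}$. Since $\delta(s)\ge1/s$ and $f\ge-C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
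We now work with the modified flow. Lemma \ref{lem:pointwise} applies to it, being invariant under diffeomorphisms. Set $\gamma=\ep/4$ and
\[
\varphi(\cdot,s):=\max\big\{e^{-f^z(s)/2},\,s^{-1}\big\}.
\]
By \eqref{eq:modified} and Lemma \ref{lem:pointwise}, at every point of $M$ we have $|\partial_s\varphi|\le Cs^\gamma\delta(s)^2$ for almost all large $s$. By \eqref{eq:length}, $\varphi$ converges uniformly to a continuous function $\varphi_\infty$, and
\begin{equation}\label{eq:varphi}
|\varphi(\cdot,s)-\varphi_\infty|\le Cs^{-1+\gamma}.
\end{equation}
On the open set $U=\{\varphi_\infty>0\}$, define $f_\infty=-2\log\varphi_\infty$. Its sublevel sets are compact.

Let $s$ be large and suppose that $f_\infty(y)\le(2-\ep)\log s$, that is, $\varphi_\infty(y)\ge s^{-1+2\gamma}$. For all $t\ge s$, \eqref{eq:varphi} gives $\varphi(y,t)\ge\frac12\varphi_\infty(y)>1/t$. Hence $f^z(y,t)<2\log t$ and $e^{f^z(y,t)/2}\le2e^{f_\infty(y)/2}$. Lemma \ref{lem:pointwise} and \eqref{eq:length} then yield
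\begin{equation}\label{eq:total}
\int_s^\infty[\Phi]_l(y,t)\,\dd t\le Ce^{f_\infty(y)/2}s^{-1+\gamma}\le Cs^{-\gamma}.
\end{equation}
As long as $g^z(t)$ is close to $g^z(s)$ to order $l$ at $y$, the norms $[\cdot]_l$ of the two metrics are comparable at $y$. By \eqref{eq:modified} and \eqref{eq:total}, this closeness persists for all $t\ge s$. Since $l$ is arbitrary, $(g^z,f^z)$ converges locally smoothly on $U$ to a pair $(g_\infty,f_\infty)$. With respect to $g_\infty$, and for $s\ge\bar s(\ep,l)$,
\begin{equation}\label{eq:rate}
[g^z(s)-g_\infty]_l+[f^z(s)-f_\infty]_l\le Ce^{f_\infty/2}s^{-1+\gamma}\le e^{f_\infty/2}s^{-1+\ep}
\end{equation}
on $\{f_\infty\le(2-\ep)\log s\}$.

It remains to identify the limit, which does not depend on $\ep$ or $l$. By (H), there are $s_i\to\infty$ and embeddings $\psi_i$ of an exhaustion of $\bar M$ into $M$ with $\psi_i^*(g^z(s_i),f^z(s_i))\to(\bar g,\bar f)$. Fix $a\in\R$. By \eqref{eq:gauss} and \eqref{eq:varphi}, for large $i$,
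\[
\psi_i(\{\bar f\le a\})\subset\{f_\infty\le a+1\},\qquad\{f_\infty\le a\}\subset\psi_i(\{\bar f\le a+1\}).
\]
On these compact sets, $\psi_i$ and $\psi_i^{-1}$ are almost isometric for $\bar g$ and $g_\infty$. By the Arzel\`a--Ascoli theorem, they subconverge to an isometry $\psi:(\bar M,\bar g)\to(U,g_\infty)$ and its inverse, and $\psi^*f_\infty=\bar f$. Pulling back \eqref{eq:rate} by $\psi$ completes the proof.
\end{proof}

\end{document}
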